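\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathscr U}
\newcommand{\T}{\mathscr T}

\begin{document}
\title{Lie Dimension Subrings in Low Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi and Passi proved that the dimension series and the lower
  central series of a Lie ring $L$ satisfy $\delta_n(L)=\gamma_n(L)$
  for $n\le3$ and $2\delta_4(L)\subseteq\gamma_4(L)$, and that
  $\delta_4(L)$ can be larger than $\gamma_4(L)$. We give a short proof
  directly from the definitions. Each inclusion comes from an explicit
  additive map on the enveloping algebra, and their counterexample is
  verified by hand from a multiplication table.
\end{abstract}
\maketitle

\section{Introduction}
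For a group $G$, the powers of the augmentation ideal of $\Z[G]$ cut
out the \emph{dimension subgroups} $\delta_n(G)$. These contain the
terms $\gamma_n(G)$ of the lower central series, and coincide with
them for $n\le3$. The quotient $\delta_4(G)/\gamma_4(G)$ has exponent
at most $2$, and Rips~\cite{Rips} found a group for which it is
non-trivial; see~\cite{Passi,MP} for the history of the subject.

A Lie ring $L$ likewise has \emph{dimension subrings} $\delta_n(L)$,
cut out by the powers of the augmentation ideal of its universal
enveloping algebra. Bartholdi and Passi~\cite[\S4]{BP} showed that
they behave in the same way in degrees up to $4$. Their argument
starts from a free presentation and the Poincar\'e--Birkhoff--Witt
theorem. A commutator computation modulo the second derived subring
leads to a description of $\delta_4(L)$, from which the exponent $2$
is deduced. The non-vanishing in their counterexample is checked by
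computer.

Passi and Sicking~\cite{PS} pushed the commutator computation further,
and obtained $2\delta_n(L)\subseteq\gamma_n(L)$ for all $n$ when $L$
is metabelian. Bartholdi and Mikhailov~\cite{BM} constructed
counterexamples by homotopical methods. Recently Ionin, Mikhailov and
Petrov~\cite[\S3]{IMP} verified by hand variants, in degrees at least
$5$, of the example of~\cite{BP}, using a functional defined on a Hall
basis of a free metabelian Lie ring.

\subsection{Main results}
We reprove the theorem of Bartholdi and Passi. For every Lie ring $L$,
Theorems~\ref{thm:3} and~\ref{thm:4} give
\[\delta_n(L)=\gamma_n(L)\quad(n\le3),\qquad
  2\delta_4(L)\subseteq\gamma_4(L);\]
and Theorem~\ref{thm:example} gives $\delta_4(L)\neq\gamma_4(L)$, with
the same Lie ring and the same element as in~\cite{BP}. The only
outside result used in these proofs is the structure theorem for
finitely generated abelian groups. We need neither the
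Poincar\'e--Birkhoff--Witt theorem, nor bases of free or free
metabelian Lie rings, nor a description of $\delta_4(L)$.

The main new ingredient is formula~\eqref{eq:median}, which brackets
three generators according to the position of the median index. It
extends multiplication by $2$ to an additive map
$\U(L)/\varpi^4\to L/\gamma_4(L)$, and so replaces all the commutator
calculus. The description of $\delta_4(L)$ found in~\cite{BP} also
follows from this method; we include it as a complement,
Theorem~\ref{thm:description}.

Several of the other ingredients are borrowed. Testing an element
against maps that vanish on a power of the augmentation ideal is
Passi's method of polynomial maps~\cite{Passi}. Writing a bracket as
$f(x,y)-f(y,x)$, as we do for $n=3$, is a standard device; it is used
in~\cite[\S5]{IMP} to retract the quadratic part of an enveloping
algebra onto the Lie ring. Our multiplication table
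in~\S\ref{ss:example} is an additive counterpart of the commutator
relations of Rips's group, and constants of the same kind occur in the
functional of~\cite[\S3]{IMP}. We arrange them so that the whole
verification comes down to three elements being central.

\section{Notation}
Lie rings are Lie algebras over $\Z$; in particular $[x,x]=0$. For a
Lie ring $L$ we write:
\begin{description}
\item[$\gamma_n=\gamma_n(L)$] the lower central series, with
  $\gamma_1=L$ and $\gamma_{n+1}=[\gamma_n,L]$;
\item[$\T(L)$] the tensor ring of the additive group of $L$;
\item[$\U(L)$] the quotient of $\T(L)$ by the ideal generated by all
  $x\otimes y-y\otimes x-[x,y]$;
\item[$\varpi$] the ideal of $\U(L)$ generated by the image of $L$;
\item[$\delta_n=\delta_n(L)$] the set of elements of $L$ whose image
  lies in $\varpi^n$.
\end{description}
The map $L\to\U(L)$ is injective~\cite{Cartier}, so that
$\delta_n=L\cap\varpi^n$, but no proof below depends on this. By
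induction, $[\gamma_r,\gamma_s]\subseteq\gamma_{r+s}$ and
$\gamma_n\subseteq\delta_n$.

\section{Additive maps on the enveloping algebra}
Our first statement only unwinds the definition of $\U(L)$.

\begin{prop}\label{prop:test}
  Let $M$ be an abelian group, and let $f_r\colon L^r\to M$, for
  $r\ge1$, be multi-additive maps with $f_r=0$ for $r\ge n$. Suppose
  that
  \begin{equation}\label{eq:rule}
    f_{r+1}(\dots,x,y,\dots)-f_{r+1}(\dots,y,x,\dots)
    =f_r(\dots,[x,y],\dots)
  \end{equation}
  for $1\le r<n$, for all arguments and every position of the pair
  $x,y$. Then $f_1(\delta_n)=0$.
\end{prop}
\begin{proof}
  Together with $1\mapsto0$, the $f_r$ define an additive map
  $\T(L)\to M$. It descends to $\U(L)$ by~\eqref{eq:rule}, which is
  trivially true also for $r\ge n$. It vanishes on products of $n$ or
  more elements of $L$, and these span $\varpi^n$.
\end{proof}

The condition $a\in\delta_n(L)$ is witnessed by finitely many elements
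of $L$ and finitely many relations among them. Hence
$a\in\delta_n(L_0)$ for some finitely generated Lie subring $L_0$, and
it is enough to prove Theorems~\ref{thm:3} and~\ref{thm:4} for
finitely generated $L$. In that case we choose $x_1,\dots,x_m\in L$
and integers $e_i\ge0$ such that
\begin{equation}\label{eq:cyclic}
  L/\gamma_2=\bigoplus_{i=1}^m(\Z/e_i\Z)\,(x_i+\gamma_2).
\end{equation}
Call a multi-additive map $L^r\to M$ \emph{reduced} if it vanishes
whenever one of its arguments lies in $\gamma_2$.

\begin{prop}\label{prop:reduced}
  A reduced map is determined by its values on the tuples
  $(x_{i_1},\dots,x_{i_r})$. These values may be prescribed freely,
  provided that each is annihilated by the corresponding
  $e_{i_1},\dots,e_{i_r}$. The proviso holds if $M=L/\gamma_{r+1}$ and
  each value is $0$ or an iterated bracket of $x_{i_1},\dots,x_{i_r}$.
\end{prop}
\begin{proof}
  The first two claims follow from~\eqref{eq:cyclic}, and the third
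  from $e_ix_i\in\gamma_2$.
\end{proof}

\section{The dimension problem up to degree $4$}
In each application of Proposition~\ref{prop:test} the last map
$f_{n-1}$ will be reduced. Condition~\eqref{eq:rule} for $r=n-1$ then
reads $0=0$, so only $r\le n-2$ needs attention.

\subsection{\boldmath $n\le3$}
\begin{theorem}\label{thm:3}
  Every Lie ring satisfies $\delta_n=\gamma_n$ for $n\le3$.
\end{theorem}
\begin{proof}
  The case $n=1$ is trivial. For $n=2,3$ we apply
  Proposition~\ref{prop:test} with $f_1$ the projection onto
  $M=L/\gamma_n$. For $n=2$ there is nothing to check. For $n=3$, let
  $f_2$ be the reduced map with $f_2(x_i,x_j)=[x_i,x_j]$ if $i>j$ and
  $f_2(x_i,x_j)=0$ otherwise. Then $f_2(x,y)-f_2(y,x)=[x,y]$ in $M$,
  since both sides are reduced and agree on all pairs $(x_i,x_j)$.
\end{proof}

\subsection{\boldmath $n=4$}
\begin{theorem}\label{thm:4}
  Every Lie ring satisfies $2\delta_4\subseteq\gamma_4$.
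\end{theorem}
\begin{proof}
  Take $M=L/\gamma_4$, $f_1(x)=2x$ and $f_2(x,y)=[x,y]$. Let $f_3$ be
  the reduced map with
  \begin{equation}\label{eq:median}
    f_3(x_i,x_j,x_k)=\begin{cases}
      [[x_i,x_j],x_k] & \text{if the median of $i,j,k$ is $i$},\\
      0 & \text{if it is $j$},\\
      {[x_i,[x_j,x_k]]} & \text{if it is $k$}.
    \end{cases}
  \end{equation}
  The cases agree where they overlap, because $[x,x]=0$ and
  $[[x,y],x]=[x,[y,x]]$.

  Condition~\eqref{eq:rule} is clear for $r=1$. For $r=2$ it says
  \begin{align*}
    f_3(x,y,z)-f_3(y,x,z)&=[[x,y],z],\\
    f_3(x,y,z)-f_3(x,z,y)&=[x,[y,z]].
  \end{align*}
  All terms are reduced maps to $M$, so we may take $x,y,z$ among the
  $x_i$. The values of $f_3$ are then as follows:
  \[\begin{array}{c|ccc}
      \text{median index at} & f_3(x,y,z) & f_3(y,x,z) & f_3(x,z,y)\\ \hline
      x & [[x,y],z] & 0 & [[x,z],y]\\
      y & 0 & [[y,x],z] & [x,[z,y]]\\
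      z & [x,[y,z]] & [y,[x,z]] & 0
    \end{array}\]
  In every row both equations hold, by skew-symmetry or the Jacobi
  identity. Proposition~\ref{prop:test} gives $f_1(\delta_4)=0$, which
  is the claim.
\end{proof}

\subsection{The counterexample in degree \boldmath $4$}\label{ss:example}
We write the presentation from~\cite{BP} in terms of the
skew-symmetric matrix
\[(c_{ij})=\begin{pmatrix}0&1&2\\-1&0&4\\-2&-4&0\end{pmatrix}.\]
In this subsection $i$ and $j$ range over $\{1,2,3\}$.

\begin{theorem}\label{thm:example}
  In the Lie ring
  \[L=\Big\langle x_1,x_2,x_3,x_4\;\Big|\;
    4^ix_i+\sum_jc_{ij}[x_4,x_j]=0\text{ for }i=1,2,3\Big\rangle,\]
  the element $a=32[x_1,x_2]+64[x_1,x_3]+128[x_2,x_3]$ lies in
  $\delta_4$ but not in $\gamma_4$.
\end{theorem}
\begin{proof}
  Put $y_j=[x_4,x_j]$. As in~\cite{BP}, we expand $a$ in $\U(L)$ and
  apply the relations to the right-hand factors:
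  \begin{align*}
    a&=x_1(32x_2+64x_3)+x_2(128x_3-32x_1)-x_3(64x_1+128x_2)\\
     &=x_1(4y_1+4y_2-8y_3)+x_2(4y_1+16y_2+16y_3)
       +x_3(-8y_1+16y_2+64y_3).
  \end{align*}
  The coefficient of $x_iy_j$ is always divisible by $4^i$ or by
  $4^j$. Since $4^ix_i$ and $y_j$ lie in $\gamma_2$, and
  $4^jy_j=[x_4,4^jx_j]$ lies in $\gamma_3$, every term belongs to
  $\varpi^4$. Thus $a\in\delta_4$.

  To see that $a\notin\gamma_4$, equip the abelian group
  \[H=\Z X_1\oplus\dots\oplus\Z X_4\;\oplus\;
    \bigoplus_i(\Z/4^i\Z)Y_i\;\oplus\;\Q/\Z\]
  with the alternating bi-additive bracket
  \[[X_4,X_i]=Y_i,\qquad [X_i,Y_i]=\frac1{4^i},\qquad
    [X_i,X_j]=\frac{c_{ij}}{4^{i+j}},\]
  where $\Q/\Z$ is central and all other pairs of generators commute.
  This respects the orders of the $Y_i$. The Jacobi sum is
  alternating, and $[[u,v],w]=0$ for any three distinct generators
  $u,v,w$; so $H$ is a Lie ring. Moreover
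  $\gamma_3(H)\subseteq\Q/\Z$, whence $\gamma_4(H)=0$.

  The elements $R_i=4^iX_i+\sum_jc_{ij}Y_j$ are central in $H$:
  \[[R_i,X_j]=\frac{c_{ij}}{4^j}-\frac{c_{ij}}{4^j}=0,\qquad
    [R_i,Y_j]=4^i[X_i,Y_j]=0,\qquad [X_4,R_i]=4^iY_i=0.\]
  Their additive span $K$ is therefore an ideal, and the coefficients
  of $X_1,X_2,X_3$ show that $K\cap\Q/\Z=0$. Sending $x_1,\dots,x_4$
  to $X_1,\dots,X_4$ defines a homomorphism $L\to H/K$. It annihilates
  $\gamma_4(L)$, and maps $a$ to
  \[\frac{32}{64}+\frac{64}{128}+\frac{128}{256}=\frac12\neq0
    \quad\text{in }\Q/\Z.\qedhere\]
\end{proof}

This completes the proof of the theorem of Bartholdi and Passi.

\section{Identification of the fourth dimension subring}
The same two propositions yield the description of $\delta_4$ given
in~\cite[\S4]{BP}. We use one more standard fact: homomorphisms to
$\Q/\Z$ extend from any subgroup of an abelian group, and therefore
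separate its elements.

\begin{theorem}\label{thm:description}
  Let $L$ be finitely generated, with $x_i,e_i$ as
  in~\eqref{eq:cyclic}. Modulo $\gamma_4$, the elements of $\delta_4$
  are the sums $\sum_{i>j}a_{ij}[x_i,x_j]$ in which $(a_{ij})$ is a
  skew-symmetric integer matrix satisfying
  \[W_i:=\sum_ja_{ij}x_j\in e_i\gamma_2+\gamma_3\quad\text{for all }i.\]
\end{theorem}
The further condition $e_i\mid a_{ij}$ stated in~\cite{BP} is a
consequence of $W_j\in\gamma_2$.
\begin{proof}
  Let $\Delta\supseteq\gamma_4$ be the additive subgroup described in
  the statement. Each of the sums equals $\sum_ix_iW_i$ in $\U(L)$,
  and this lies in $\varpi^4$ because $e_ix_i\in\gamma_2$. Hence
  $\Delta\subseteq\delta_4$. For the converse it suffices, given an
  additive map $f_1\colon L\to\Q/\Z$ with $f_1(\Delta)=0$, to find
  $f_2$ and $f_3$ as in Proposition~\ref{prop:test}.

  In $P=\bigoplus_iL/(e_i\gamma_2+\gamma_3)$, let $p_{ij}$, for $i>j$,
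  have $x_j$ in place $i$, $-x_i$ in place $j$, and $0$ elsewhere.
  Then $\sum_{i>j}a_{ij}p_{ij}=(W_1,\dots,W_m)$ for every
  skew-symmetric $(a_{ij})$. Since $f_1(\Delta)=0$, the assignment
  $p_{ij}\mapsto f_1([x_i,x_j])$ respects all relations among the
  $p_{ij}$, and so extends to $P$. Its components are additive maps
  $g_i\colon L\to\Q/\Z$ with
  \begin{equation}\label{eq:g}
    g_i(e_i\gamma_2+\gamma_3)=0,\qquad
    g_i(x_j)-g_j(x_i)=f_1([x_i,x_j]).
  \end{equation}

  Put $f_2(x_i,-)=g_i$. For $u\in\gamma_2$, let $f_2(u,-)$ be the
  reduced map with $f_2(u,x_j)=g_j(u)+f_1([u,x_j])$; this value is
  annihilated by $e_j$ and additive in $u$. For $u=e_ix_i$ the map so
  defined is $e_ig_i$, by~\eqref{eq:g}. In view of~\eqref{eq:cyclic},
  the two prescriptions thus combine to a bi-additive map $f_2$ on
  $L$. Checking on the $x_i$ and on $\gamma_2$, we find
  \[f_2(x,y)-f_2(y,x)=f_1([x,y]),\qquad
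    f_2(\gamma_r,\gamma_s)=0\text{ for }r+s=4.\]

  It remains to find a reduced map $f_3$ with
  \begin{align*}
    f_3(x,y,z)-f_3(y,x,z)&=f_2([x,y],z),\\
    f_3(x,y,z)-f_3(x,z,y)&=f_2(x,[y,z]).
  \end{align*}
  The right-hand sides are reduced, so we may work with triples of the
  $x_i$, and argue as in the usual proof of the
  Poincar\'e--Birkhoff--Witt theorem. Set $f_3(x_i,x_j,x_k)=0$ for
  $i\le j\le k$, and let the two equations dictate the values on the
  rearrangements, one adjacent transposition at a time. If an index is
  repeated, the rearrangements form a path, and exchanging equal
  entries gives the equation $0=0$. Otherwise they form a hexagon,
  around which the prescribed differences add up to
  \[\sum_{\text{cyclic}}\big(f_2([x,y],z)-f_2(z,[x,y])\big)
    =f_1\Big(\sum_{\text{cyclic}}[[x,y],z]\Big)=0.\]
  The values are therefore consistent. Being sums of right-hand sides,
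  they are annihilated by $e_i,e_j,e_k$, so
  Proposition~\ref{prop:reduced} provides $f_3$.
\end{proof}

\section{Concluding remarks}
Adding the three cases of~\eqref{eq:median} gives maps that involve no
choice of generators:
\[f_1(x)=6x,\qquad f_2(x,y)=3[x,y],\qquad
  f_3(x,y,z)=[[x,y],z]+[x,[y,z]].\]
They show that $6\delta_4\subseteq\gamma_4$ for Lie algebras over any
commutative ring, with $\delta_4$ defined as a preimage. The role of
the ordered decomposition~\eqref{eq:cyclic} is to select one case out
of the three, and so to remove the factor $3$. By
Theorem~\ref{thm:example}, the factor $2$ cannot be removed.

\end{document}
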